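\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A closed formula for the distribution of the distance\\ between cone singularities on a random flat sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact law of the distance between two singular points of a random flat cone sphere of unit area, for which Rukhovich gave an integro-differential recurrence. The answer is a finite sum of integrals of cyclic products of the Cauchy kernel. The angles at the two points are arbitrary, and the other singularities have arbitrary positive defects. As an application, we consider a Masur--Veech random quadratic differential on the sphere with $n$ simple poles and two zeros of comparable orders. We show that the zeros are at distance of order $n^{-3/4}$ and find the limit law.
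\end{abstract}

\section{Introduction}

A \textit{flat cone sphere} is a sphere glued from finitely many Euclidean triangles. A point where the angles add up to $2\pi-\kappa$ has \textit{angle defect} $\kappa$, and the sum of all defects is $4\pi$. Spheres with given defects, taken up to homothety, form a moduli space with a natural volume form $\Vol$. For positive defects this is the complex hyperbolic volume of Thurston~\cite{Th}, whose total mass was computed by McMullen~\cite{Mc}. Veech~\cite{Ve} treated defects of both signs, and Nguyen~\cite{Ng} proved that the volume is finite for every list of defects. One can therefore speak of a random flat cone sphere of unit area.

Rukhovich~\cite{Ru} studied the distance between two chosen singularities of such a sphere. His main theorem is a differential equation for its density, whose right-hand side is a double integral of products of densities for spheres with fewer singularities. The proof uses Thurston's completion of the moduli space, which is available for positive defects. In~\cite{Ru} the equation is solved exactly for equifacial tetrahedra and numerically in one example with five singularities. Later Fu~\cite{Fu} studied the mean number of saddle connections of bounded length for positive defects, and found its asymptotics at small lengths. Poisson limits for short saddle connections were obtained by Masur, Rafi and Randecker~\cite{MRR} in large genus, and by Rafi and Zorich~\cite{RZ} for quadratic differentials on the sphere with one zero. Here we replace the recurrence by a closed formula, with no restriction on the angles at the two chosen points.

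We keep the setting of~\cite{Ru}. Let $I=\{1,\dots,n\}$ and write $\alpha_B=\sum_{j\in B}\alpha_j$ for $B\subset I$. Assume that
\begin{equation}\label{eq:range}
0<\alpha_j<2\pi,\qquad \varphi_1,\varphi_2>0,\qquad \varphi_1+\varphi_2=\alpha_I .
\end{equation}
The space $\MC_{\varphi,\alpha}$ consists of oriented flat cone spheres of unit area with \textit{distinguished} points $X_1,X_2$ of total angles $\varphi_1,\varphi_2$, and with labelled points $Y_j$ of defects $\alpha_j$. The \textit{length function} $\bm l$ is the distance from $X_1$ to $X_2$, and the \textit{area function} is $\mathbf a=\bm l^{-2}$. The form $\Vol$, normalized as in~\cite{Ru}, vanishes when some $\varphi_i$ is a multiple of $2\pi$. We therefore use
\[
\Vol^*=\Vol\big/\big|\sin\tfrac{\varphi_1}2\sin\tfrac{\varphi_2}2\big|,
\]
which extends to a nonzero form for all parameters~\eqref{eq:range}, see~\eqref{eq:vol}. The corresponding probability measure is denoted by $\PP$.

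Call a partition $\PC=\{B_1,\dots,B_k\}$ of $I$ \textit{admissible} if $\alpha_{B_j}<2\pi$ for all $j$. For such a partition put
\[
w_\PC=\prod_{B\in\PC}\frac{(\alpha_B-2\pi)^{|B|-1}}{2\sin(\alpha_B/2)},\qquad
\Delta_\PC(\psi)=\Big\{\beta\in\prod_{j=1}^k(0,\alpha_{B_j}):\ \beta_1+\dots+\beta_k=\psi\Big\}.
\]
The polytope $\Delta_\PC(\psi)$ carries the measure $d\beta=d\beta_1\cdots d\beta_{k-1}$, which is a unit mass if $k=1$. Let
\[
p_j=\frac{\sin\big((\alpha_{B_j}-\beta_j)/2\big)}{\sin(\alpha_{B_j}/2)}\,e^{i\beta_j/2}
\]
be the apex of the triangle with base $[0,1]$ and base angles $\beta_j/2$ and $(\alpha_{B_j}-\beta_j)/2$. Finally, set
\begin{equation}\label{eq:hC}
h=\sum_{j=1}^k\Im p_j,\qquad C=\sum_{c}\ \prod_{j=1}^k\frac{i}{p_j-\overline{p}_{c(j)}},
\end{equation}
where $c$ runs over the $(k-1)!$ permutations of $\{1,\dots,k\}$ consisting of one cycle. Reversing a cycle conjugates its term, so $C$ is real. We write $x_+=\max(x,0)$.

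\begin{theorem}\label{thm1}
Let $n\ge2$ and let $\varphi,\alpha$ satisfy~\eqref{eq:range}. For every $r\ge0$,
\begin{equation}\label{eq:main}
\Vol^*\{\bm l>r\}=\frac{2^{3-n}}{(n-1)!}\sum_{\PC}w_\PC\int_{\Delta_\PC(\varphi_1)}C\,(1-r^2h)_+^{n-1}\,d\beta ,
\end{equation}
where the sum is over admissible partitions and all integrals converge absolutely. Equivalently, $\mathbf a_*\Vol^*$ has the density
\begin{equation}\label{eq:density}
f(a)=\frac{2^{3-n}}{(n-2)!\,a^n}\sum_{\PC}w_\PC\int_{\Delta_\PC(\varphi_1)\cap\{h<a\}}h\,C\,(a-h)^{n-2}\,d\beta .
\end{equation}
\end{theorem}

A distinguished point of angle $2\pi$ is a regular point chosen uniformly with respect to area. So the case $\varphi=(2\pi,2\pi)$ gives the law of the distance between two random points on the surface of a random convex polyhedron. The formula also describes small distances without any error term.

\begin{corollary}\label{cor}
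Put $\mu_B=\alpha_B/2\pi$. For $r^2\max_\PC\sum_{B\in\PC}\tan(\alpha_B/4)\le2$, the volume $\Vol^*\{\bm l\le r\}$ is a polynomial in $r^2$ of degree at most $n-1$. Its constant term is zero, and the coefficient of $r^2$ is $\pi^{n-2}M_I/(n-2)!$, where
\begin{equation}\label{eq:M}
M_I=\Gamma(\mu_I)\sum_{\PC\ \mathrm{admissible}}\Gamma(|\PC|-\mu_I)\prod_{B\in\PC}(\mu_B-1)^{|B|-1}.
\end{equation}
\end{corollary}

If all $\alpha_j$ equal $\pi$, only the partition into singletons is admissible, and $p_j=(1+e^{i\beta_j})/2$. Formula~\eqref{eq:main} becomes
\begin{equation}\label{eq:poles}
\Vol^*\{\bm l>r\}=2^{3-2n}\int_{\substack{0<\beta_j<\pi\\ \sum\beta_j=\varphi_1}}
\frac{\big(1-\frac{r^2}{2}\sum_j\sin\beta_j\big)_+^{n-1}}{\prod_{j\in\ZZ/n\ZZ}\sin\frac{\beta_j+\beta_{j+1}}2}\,d\beta .
\end{equation}
For $\varphi_i=(d_i+2)\pi$ this describes the stratum $\mathcal Q(d_1,d_2,-1^n)$ of quadratic differentials with the Masur--Veech measure. The denominator turns out to be the weight of a random walk bridge, which leads to a limit theorem.

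\begin{theorem}\label{thm2}
Let $\bm l$ be the distance between the two zeros of a Masur--Veech random surface of unit area in $\mathcal Q(d_1,d_2,-1^n)$, where $d_1+d_2=n-4$. If $n\to\infty$ and $d_1/n\to\theta\in(0,1)$, then for every $r\ge0$
\[
\PP\big(n^{3/4}\bm l>r\big)\longrightarrow\int_0^\infty x\,\exp\Big(-\frac{x^2}2-\sqrt{\theta(1-\theta)}\;r^2x\Big)\,dx .
\]
\end{theorem}

Two ideas in the proof of Theorem~\ref{thm1} are taken from~\cite{Ru}: to apply Stokes' theorem to a surgery along the shortest geodesic, and to split a sphere with two shortest geodesics into two smaller spheres. Our surgery moves one endpoint of the geodesic at a time and lets $\varphi_1$ vary. This gives two transport equations, valid for all angles, and we do not use the recurrence of~\cite{Ru}. We solve the equations by means of the bilinear identity for solitons of the modified KP hierarchy, see~\cite{JM}. Solutions of soliton type also appear in the work of Bouttier, Di~Francesco and Guitter on distances in planar maps~\cite{BDG}, and the weights $(\mu_B-1)^{|B|-1}$ are those of McMullen's volume formula.

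We do not treat negative defects at the points $Y_j$, or surfaces of positive genus. In the first case a shortest path may pass through singularities, and in the second two shortest geodesics need not bound a disk.

\section{Polygonal coordinates}\label{sec:coord}

Fix $\alpha$, with $n\ge1$, and let $\psi=\varphi_1$ vary in $(0,\alpha_I)$. Let $\NC$ be the space of all the corresponding flat cone spheres up to isometry, with arbitrary area $A$. We call $X_i$ and $Y_j$ the \textit{marked} points. A \textit{saddle connection} is a geodesic segment with marked endpoints and no marked points inside.

A \textit{cut system} consists of simple arcs with disjoint interiors joining $X_2$ to all the other marked points. Its complement is a flat disk. Develop this disk to $\CC$ so that $X_1$ goes to $0$, and let $z_0,\dots,z_n$ be the images of the copies of $X_2$ in the order of the oriented boundary. Number the points $Y_j$, for the moment, in the same order. Then $z_n=e^{i\psi}z_0$, and $Y_j$ goes to the center of the rotation by $\alpha_j$ that takes $z_{j-1}$ to $z_j$. Hence
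\begin{equation}\label{eq:area}
A=\sum_{j=1}^n\Big(\frac12\Im(\overline z_{j-1}z_j)-\frac14\cot\frac{\alpha_j}2\,|z_j-z_{j-1}|^2\Big).
\end{equation}

The holonomy is generated by these $n$ rotations and the rotation by $\psi$ about $0$. So the developed vector of any arc between marked points is a linear function of $z=(z_0,\dots,z_{n-1})$, with coefficients analytic in $\psi$. In particular $(\psi,z)$ determines the triangles of a given geodesic triangulation, and a small change of $(\psi,z)$ deforms them compatibly with the gluing. Thus $(\psi,z)$, with $z$ taken up to rotation, are local coordinates on $\NC$. They are the polygonal coordinates of~\cite{Th,Ru} with the origin moved to $X_1$, which keeps them valid for $\psi\in2\pi\ZZ$. We write $d^2z_j$ for Lebesgue measure on $\CC$.

\begin{lemma}\label{lem:measure}
For each $\psi$, the measure $\lambda=d^2z_0\cdots d^2z_{n-1}$ does not depend on the cut system, and it does not change if the roles of $X_1$ and $X_2$ are exchanged.
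\end{lemma}

\begin{proof}
Let $\varphi_1,\varphi_2\notin2\pi\ZZ$. By~\cite[Lemma~1]{Ru}, the determinant of the Hermitian form $A$ in the coordinates $z_1-z_0,\dots,z_n-z_0$ has absolute value
\[
\frac{|\sin(\varphi_2/2)|}{4^n\,|\sin(\varphi_1/2)|\prod_j\sin(\alpha_j/2)}.
\]
Since $z_n-z_0=(e^{i\varphi_1}-1)z_0$, its matrix $H$ in the coordinates $z$ satisfies
\[
|\det H|=\frac{|\sin(\varphi_1/2)\sin(\varphi_2/2)|}{4^{n-1}\prod_j\sin(\alpha_j/2)} .
\]
This number is nonzero and is the same for all the coordinate systems in question. The transition maps are linear and preserve $A$, so their determinants have modulus one. By continuity in $\psi$ this remains true for all $\psi$.
\end{proof}

In the chart where $z_0$ is a fixed unit vector, $\Vol=|\det H|\,A^{-n}d^2z_1\cdots d^2z_{n-1}$. Therefore
\begin{equation}\label{eq:vol}
\Vol^*=2^{2-n}A^{-n}\sigma_I,\qquad\text{where}\quad
\sigma_I=\frac{d^2z_1\cdots d^2z_{n-1}}{\prod_{j\in I}2\sin(\alpha_j/2)} .
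\end{equation}
By Lemma~\ref{lem:measure} this defines $\Vol^*$ for all $\varphi$, symmetrically in $X_1$ and $X_2$.

Nguyen~\cite[Theorem~1.4 and Corollary~1.5]{Ng} proved that, for arbitrary cone angles, the space of flat spheres of unit area has finite volume. His measure is also induced by a multiple of Lebesgue measure in linear coordinates, and $\MC_{\varphi,\alpha}$ is connected~\cite{Tr}. So his measure is proportional to ours, and $\Vol^*(\MC_{\varphi,\alpha})<\infty$.

\section{Moving a distinguished point}\label{sec:flow}

Let $\widetilde\NC$ be the space of pairs $(m,\gamma)$, where $m\in\NC$ and $\gamma$ is a simple saddle connection from $X_1$ to $X_2$. It is locally homeomorphic to $\NC$. Let $l$ be the length of $\gamma$. Cutting $m$ along $\gamma$ gives a \textit{bigon} with two geodesic sides of length $l$, angles $\varphi_1,\varphi_2$, and the points $Y_j$ inside. On $\widetilde\NC$ we use only cut systems containing $\gamma$, and we rotate the development so that
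\[
z_0=le^{-i\psi/2},\qquad z_n=le^{i\psi/2}.
\]
Then $\sigma_I$ is a well-defined measure on each fiber of the map $(l,\psi)$.

Define a vector field $v$ on $\widetilde\NC$ by
\[
\dot z_0=\dot z_1=\dots=\dot z_n=-1 .
\]
Translating the picture back, we can describe its flow as follows. The holonomy of the bigon and all developed copies of $X_2$ and $Y_j$ stay fixed, while the corner $X_1$ moves with unit speed along its bisector. In particular $v$ does not depend on the cut system. By~\eqref{eq:area},
\begin{equation}\label{eq:vA}
vA=-l\sin\tfrac\psi2 .
\end{equation}
On the strip $\{l>0,\ 0<\psi<\alpha_I\}$ consider the vector fields
\[
D_1=-\cos\frac{\varphi_1}2\,\partial_l+\frac2l\sin\frac{\varphi_1}2\,\partial_\psi,\qquad
D_2=-\cos\frac{\varphi_2}2\,\partial_l-\frac2l\sin\frac{\varphi_2}2\,\partial_\psi ,
\]
where $\varphi_1=\psi$ and $\varphi_2=\alpha_I-\psi$. The field $v$ projects to $D_1$, and the reflection $\psi\mapsto\alpha_I-\psi$ exchanges $D_1$ and $D_2$.

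\begin{lemma}\label{lem:speed}
If a saddle connection crosses the interior of $\gamma$ exactly $k$ times, then the derivative of its length along $v$ is at most $2k+2$ in absolute value.
\end{lemma}

\begin{proof}
The saddle connection splits into $k+1$ segments in the bigon. Let each crossing point keep dividing $\gamma$ in the same ratio during the flow. Then the developed endpoints of each segment move with speed at most one. By the first variation formula, the length of the resulting broken line has the same derivative as the length of the saddle connection.
\end{proof}

\section{Multiple shortest geodesics}\label{sec:multiple}

A shortest path cannot pass through a point of positive defect, and it cannot have a corner at a regular point. Hence the shortest paths from $X_1$ to $X_2$ are simple saddle connections with disjoint interiors. Let $\BC_I\subset\widetilde\NC$ be the set of pairs in which $\gamma$ is a shortest path, and let $\BC_I(l,\psi)$ be its fibers. A limit of shortest paths is a shortest path, so the projection $\BC_I\to\NC$ is proper.

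We use the same notation for the lists $(\alpha_j)_{j\in S}$ with $S\subset I$. By convention $\BC_S(l,\beta)$ is empty unless $0<\beta<\alpha_S$.

\begin{lemma}\label{lem:faces}
Near each of its points, $\BC_I$ is given in a suitable cut system by the inequalities $|z_j|\ge l$, $j\in J$, for some $J\subset\{1,\dots,n-1\}$. The points of $\BC_I(l,\psi)$ lying on exactly one boundary face correspond bijectively to the following data:
\begin{itemize}
\item an ordered splitting $I=S\sqcup T$ into nonempty sets, and a number $\beta$;
\item an interior point of $\BC_S(l,\beta)$ and an interior point of $\BC_T(l,\psi-\beta)$.
\end{itemize}
On this face $z_j=le^{i(\beta-\psi/2)}$ with $j=|S|$, the area is the sum of the two areas, and $\sigma_I=\sigma_S\,\sigma_T\,d^2z_j$.
\end{lemma}

\begin{proof}
The shortest paths other than $\gamma$ cut the bigon into smaller bigons. By Gauss--Bonnet, the sum of the two angles of a bigon equals the total defect inside it, so each of them contains some $Y_j$. Draw the arcs of the cut system inside these bigons. Then the additional shortest paths develop to segments $[0,z_j]$ with distinct indices $j\in\{1,\dots,n-1\}$. On nearby spheres only these saddle connections can compete with $\gamma$. This proves the first assertion.

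Call a bigon with sides of length $l$ \textit{taut} if its sides are shortest paths in it. A bigon between two shortest paths of a sphere is taut. Conversely, in a taut bigon the distance from $X_1$ restricts to arc length on both sides. If one or several taut bigons are glued cyclically along their sides, these distance functions fit together into a $1$-Lipschitz function on the sphere. So all seams are shortest paths. Any other shortest path avoids the seams and lies in one of the bigons.

It follows that cutting along the two shortest paths and closing up each half is a bijection of the required kind. Up to rotations depending only on $\beta$ and $\psi$, the coordinates of the two halves are $z_0,\dots,z_j$ and $z_j,\dots,z_n$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

By Lemma~\ref{lem:faces} the shortest path is almost everywhere unique. Using~\eqref{eq:vol} and rescaling, we get
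\begin{equation}\label{eq:G}
G_I(l,\psi):=\int_{\BC_I(l,\psi)}e^{-A}\,\sigma_I
=2^{n-2}\,l^{2n-2}\int_{\MC_{\varphi,\alpha}}\mathbf a^n e^{-l^2\mathbf a}\,\Vol^* .
\end{equation}
The volume is finite and $x^ne^{-x}$ is bounded. So $G_I$ is finite, and $G_I=O(l^{-2})$ for each fixed $\psi$. Moreover $G_I(l,\psi)=G_I(l,\alpha_I-\psi)$. We will compare $G_I$ with
\[
F_I(l,\psi)=\sum_\PC w_\PC\int_{\Delta_\PC(\psi)}2h\,C\,e^{-l^2h}\,d\beta .
\]
Both functions are extended by zero to $\psi\notin(0,\alpha_I)$. The comparison rests on two lemmas, whose proofs occupy Sections~\ref{sec:stokes} and~\ref{sec:cauchy}.

\begin{lemma}\label{lem:transport}
Suppose that $G_S$ is bounded for every nonempty proper subset $S\subset I$. Then $G_I$ is locally absolutely continuous along every trajectory of $D_1$, and almost everywhere on that trajectory
\begin{equation}\label{eq:transport}
\Big(D_1-l\sin\frac\psi2\Big)G_I=-2l\sum_{(S,T)}\int\sin\frac\beta2\,\sin\frac{\psi-\beta}2\;G_S(l,\beta)\,G_T(l,\psi-\beta)\,d\beta .
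\end{equation}
The sum is over ordered splittings $I=S\sqcup T$ into nonempty sets.
\end{lemma}

\begin{lemma}\label{lem:F}
\textup{(a)} The function $C$ is integrable on $\Delta_\PC(\psi)$. On the strip, $F_I$ is bounded, continuously differentiable and invariant under $\psi\mapsto\alpha_I-\psi$, and it tends to zero as $l\to\infty$.

\textup{(b)} Equation~\eqref{eq:transport} holds with $F$ in place of $G$ throughout.

\textup{(c)} As $l\to0$, the function $F_I$ tends to $(2\pi)^{n-2}M_I$, with $M_I$ given by~\eqref{eq:M}. If $n\ge2$ and $\alpha_I<2\pi$, then $M_I=0$.
\end{lemma}

\begin{proposition}\label{prop}
$G_I=F_I$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ the sphere is a doubled triangle of area $l^2h$, and $2hC=1$. Both functions equal $e^{-l^2h}/(2\sin\frac{\alpha_1}2)$.

Let $n\ge2$ and $E=G_I-F_I$. By the induction hypothesis, Lemma~\ref{lem:transport} applies and the equations for $G_I$ and $F_I$ have the same right-hand side. Using also the symmetry, we find that along every trajectory of $D_i$
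\begin{equation}\label{eq:hom}
D_iE=l\sin\frac{\varphi_i}2\cdot E,\qquad i=1,2 .
\end{equation}
Moreover $E\to0$ as $l\to\infty$ for each $\psi$.

Suppose first that $\alpha_I=2\pi m$ with $m\in\ZZ$. Then $D_2=(-1)^mD_1$ and $\sin\frac{\varphi_2}2=-(-1)^m\sin\frac{\varphi_1}2$. So~\eqref{eq:hom} gives $E=0$ whenever $\psi\notin2\pi\ZZ$. If $\psi\in2\pi\ZZ$, then $D_1=\pm\partial_l$ and $E$ does not depend on $l$, so again $E=0$.

Suppose now that $\alpha_I\notin2\pi\ZZ$. Then $D_1$ and $D_2$ are everywhere transversal. The function
\[
u=l^2\,\frac{\sin(\varphi_1/2)\sin(\varphi_2/2)}{\sin(\alpha_I/2)}
\]
satisfies $D_iu=-l\sin\frac{\varphi_i}2$. Hence $Ee^u$ is constant along both families of trajectories, and $E=ce^{-u}$ with a single constant $c$ on the whole strip.

If $\alpha_I>2\pi$, then $u$ changes sign at $\psi=2\pi$. Choosing $\psi$ with $u<0$ and letting $l\to\infty$, we get $c=0$.

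If $\alpha_I<2\pi$, we use Alexandrov's isoperimetric inequality~\cite[\S2.2]{BZ}: a disk of perimeter $L$ and total positive curvature $\omega<2\pi$ has area at most $L^2/(4\pi-2\omega)$. Applied to the bigon, it shows that $\mathbf a$ is bounded. Then $G_I\to0$ as $l\to0$ by~\eqref{eq:G}. By Lemma~\ref{lem:F}(c) also $F_I\to0$, and $c=0$.
\end{proof}

For $n\ge2$ we have
\[
\int_h^\infty(a-h)^{n-2}e^{-l^2a}\,da=(n-2)!\;l^{2-2n}e^{-l^2h}.
\]
So Proposition~\ref{prop}, formula~\eqref{eq:G} and the uniqueness of the Laplace transform give~\eqref{eq:density}. Formula~\eqref{eq:main} follows from
\[
\int_h^{b}\frac{h\,(a-h)^{n-2}}{a^n}\,da=\frac{(1-h/b)^{n-1}}{n-1},\qquad h\le b\le\infty .
\]
This proves Theorem~\ref{thm1}.

To obtain Corollary~\ref{cor}, note that $\Im p_j\le\frac12\tan(\alpha_{B_j}/4)$. So in the stated range the positive parts in~\eqref{eq:main} can be dropped. The coefficient of $r^2$ is given by Lemma~\ref{lem:F}(c).

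\section{Flow of the vector field through the boundary}\label{sec:stokes}

The fibers of $\BC_I$ are not compact, so Stokes' theorem requires cutoffs. Let $\mathbf s$ be the length of a shortest saddle connection, and let $\mathbf d=\max_j\operatorname{dist}(Y_j,\{X_1,X_2\})$. Locally both functions are obtained from finitely many lengths of saddle connections by taking minima and maxima. In particular they are locally Lipschitz.

\begin{lemma}\label{lem:cutoff}
\textup{(a)} Along trajectories of $v$ in $\BC_I$ we have $|v\mathbf s|\le6$ and $|v\mathbf d|\le2$ almost everywhere.

\textup{(b)} Fix $R>0$ and let $(l,\psi)$ range over a compact subset of the strip. For every $\varepsilon>0$, the part of $\BC_I$ over this subset where $\mathbf s\ge\varepsilon$ and $\mathbf d\le R$ is compact. The part of $\BC_I(l,\psi)$ where $\mathbf s\le\varepsilon$ and $\mathbf d\le R$ has $\sigma_I$-measure $O(\varepsilon^2)$, uniformly in $(l,\psi)$.
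\end{lemma}

\begin{proof}
(a) A shortest path from $Y_j$ to the nearest $X_i$ is a saddle connection. It does not cross $\gamma$, because both are shortest paths issuing from $X_i$. The open balls of radius $\mathbf s/2$ about the marked points are disjoint standard cones. So each half of a shortest saddle connection is a shortest path, and it crosses $\gamma$ at most once. Now apply Lemma~\ref{lem:speed}.

(b) Cut the sphere along $\gamma$ and along shortest paths from the points $Y_j$ to $\{X_1,X_2\}$. We get a flat disk of perimeter at most $2l+2nR$. Its developing map is open in the interior, so the image lies in the convex hull of the image of the boundary. Hence a straight ray from any point reaches the boundary within a bounded length, and every point of the sphere is within a bounded distance $R'$ of a marked point.

Take a Delaunay triangulation with vertices at the marked points, see~\cite{MS,Th}. Its triangles have circumradii at most $R'$, and its shortest edge has length $\mathbf s$. There are finitely many combinatorial types, and triangles with sides at least $\varepsilon$ and circumradius at most $R'$ form a compact family. Since $\BC_I\to\NC$ is proper, this proves compactness.

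If we multiply the coordinates $z$ of a subset of $\BC_I(l,\psi)$ by all nonzero complex numbers of modulus at most one, the $\lambda$-measure of the resulting cone is a constant multiple of $l^2$ times the $\sigma_I$-measure of the subset. So it is enough to bound the $\lambda$-measure of the spheres that have a geodesic triangulation of a given type, with all edges at most $2R'$ and a given edge $e$ at most $\varepsilon$. Fix a cut system for this type. For given $\psi$ these spheres are determined by $z$, which lies in a fixed ball. The vector of $e$ is a linear form $L_\psi(z)$ depending continuously on $\psi$. The measure is therefore $O(\varepsilon^2/\|L_\psi\|^2)$. It remains to show that $L_\psi\ne0$ for every $\psi\in(0,\alpha_I)$ in the closure of the set of values for which the type occurs.

Let $P$ be an endpoint of $e$. Join $P$ to all other marked points $Q$ by disjoint arcs, which include $e$ if $e$ is not a loop and avoid $e$ otherwise. Let $\kappa_Q$ be the defect at $Q$. In the development of the complementary disk, the vectors $u_Q$ of these arcs satisfy the closing relation
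\[
\sum_Q(1-e^{i\kappa_Q})\,u_Q=0 .
\]
The coefficient of $u_Q$ is nonzero if $\kappa_Q>0$. At least three marked points have positive defect, since all defects are less than $2\pi$. So the relation defines a hyperplane in $\CC^{n+1}$. The vectors $u_Q$ determine the holonomy and all developed marked points up to translation. Hence $z\mapsto(u_Q)$ is injective, and it is an isomorphism onto this hyperplane.

If $e$ joins $P$ to $Q\neq P$, then $L_\psi$ equals $u_Q$ up to a unit factor. It is nonzero on the hyperplane, because some third point has positive defect. If $e$ is a loop, then up to a unit factor $L_\psi$ is the part of the closing sum that corresponds to one side of $e$. By Gauss--Bonnet each side of a geodesic loop carries total defect greater than $\pi$, hence at least $\pi$ for a limiting value of $\psi$. So both sides contain a point of positive defect, and again $L_\psi\neq0$.
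\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $(l_t,\psi_t)$, $0\le t\le t_1$, be a segment of a trajectory of $D_1$, and put $\BC_t=\BC_I(l_t,\psi_t)$. The number $b=l_t\sin(\psi_t/2)$ is constant. By Lemma~\ref{lem:faces} the union of the sets $\BC_t$ is a manifold with corners. In the coordinates $(t,z_1+t,\dots,z_{n-1}+t)$ on it we have $v=\partial_t$. The measure $\sigma_I\,dt$ has constant density, and $A+bt$ is invariant under $v$ by~\eqref{eq:vA}. For a compactly supported Lipschitz function $\chi$, the divergence theorem gives
\begin{equation}\label{eq:stokes}
\int_{\BC_{t_1}}\chi e^{-A-bt_1}\sigma_I-\int_{\BC_0}\chi e^{-A}\sigma_I+\int\chi\,d\Phi
=\int_0^{t_1}dt\int_{\BC_t}(v\chi)\,e^{-A-bt}\sigma_I ,
\end{equation}
where $\Phi$ is the outward flux through the faces $|z_j|=l$. On such a face
\[
-v(|z_j|-l)=\cos\Big(\beta-\frac\psi2\Big)-\cos\frac\psi2=2\sin\frac\beta2\,\sin\frac{\psi-\beta}2 .
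\]
The length element of the circle $|z_j|=l$ is $l\,d\beta$, so by Lemma~\ref{lem:faces}
\[
d\Phi=2l\sin\frac\beta2\,\sin\frac{\psi-\beta}2\;e^{-A-bt}\,\sigma_S\,\sigma_T\,d\beta\,dt .
\]
The total variation of $\Phi$ is finite, because $G_S$ and $G_T$ are bounded.

Let $\eta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By Lemma~\ref{lem:cutoff} we may substitute in~\eqref{eq:stokes} the functions
\[
\chi_\pm=\big(1-\eta(\mathbf s/\varepsilon)\big)\;\eta\big((\mathbf d\pm2t)/R\big).
\]
For fixed $R$, the derivative of the first factor contributes $O(\varepsilon^{-1})\,O(\varepsilon^2)$ to the right-hand side. The derivative of the second factor is nonpositive for $\chi_+$ and nonnegative for $\chi_-$. Let $\varepsilon\to0$ and then $R\to\infty$. By dominated convergence the left-hand side tends in both cases to
\[
e^{-bt_1}G_I(l_{t_1},\psi_{t_1})-G_I(l_0,\psi_0)+\int d\Phi .
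\]
This number is both nonpositive and nonnegative. Its vanishing is the integrated form of~\eqref{eq:transport}.
\end{proof}

\section{Cyclic products of the Cauchy kernel}\label{sec:cauchy}

Let $p_j$, $j\in K=\{1,\dots,k\}$, be points of the upper half-plane. For nonempty $S\subset K$ define $h_S$ and $C_S$ by~\eqref{eq:hC}, using only the points $p_j$ with $j\in S$. Put also
\[
g_S=\sum_{j\in S}\Re p_j\,\Im p_j,\qquad P_S=\prod_{j\in S}p_j .
\]
We will use commuting variables $x_j$ with $x_j^2=0$, and we write $x_S=\prod_{j\in S}x_j$. The next lemma is a form of the first bilinear equation of the modified KP hierarchy for soliton solutions~\cite{JM}. We include the usual proof by residues.

\begin{lemma}\label{lem:kp}
With the sum over ordered splittings $K=S\sqcup T$ into nonempty sets,
\[
C_K\big(g_K\Im P_K-h_K^2\Re P_K\big)=2\sum_{(S,T)}\big(h_SC_S\Im P_S\big)\big(h_TC_T\Im P_T\big).
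\]
\end{lemma}

\begin{proof}
By continuity we may assume that the points are distinct. Put
\[
N_S=\det\Big(\frac{i}{p_a-\overline p_b}\Big)_{a,b\in S},\qquad
\rho_S(\zeta)=\prod_{j\in S}\frac{\zeta-p_j}{\zeta-\overline p_j},
\]
with $N_\varnothing=P_\varnothing=\rho_\varnothing=1$. For $j\notin S$, Cauchy's determinant formula gives
\[
N_{S\cup j}=N_S\,\frac{i}{p_j-\overline p_j}\,\frac{\rho_S(p_j)}{\rho_S(\overline p_j)}.
\]
For $U\subset K$ consider the rational function
\[
\zeta\sum_{S\sqcup T=U}N_SN_TP_S\overline P_T\,\frac{\rho_S(\zeta)}{\rho_T(\zeta)},
\]
where $S$ and $T$ may be empty. Let $j\in U$ and $S\sqcup T=U\setminus j$. The residue of the term $(S,T\cup j)$ at $p_j$ is
\[
i\,|p_j|^2N_SN_TP_S\overline P_T\,\rho_S(p_j)/\rho_T(\overline p_j),
\]
and the residue of the term $(S\cup j,T)$ at $\overline p_j$ is its negative. So the residue at infinity vanishes. This means that
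\begin{equation}\label{eq:bilinear}
\sum_{S\sqcup T=U}N_SN_TP_S\overline P_T\,(\delta_1^2-\delta_2)=0,\qquad
\delta_m=\sum_{j\in S}(p_j^m-\overline p_j^m)-\sum_{j\in T}(p_j^m-\overline p_j^m).
\end{equation}

Put $\tau=\sum_S(-1)^{|S|}N_SP_Sx_S$, and let $\overline\tau$ have the conjugate coefficients. The numbers $N_S$ are real. Decomposing permutations into cycles, we get $\log\tau=-\sum_{S\ne\varnothing}C_SP_Sx_S$. Define derivations by $\partial_mx_j=(p_j^m-\overline p_j^m)x_j$, so that $\partial_1x_S=2ih_Sx_S$ and $\partial_2x_S=4ig_Sx_S$. The identities~\eqref{eq:bilinear} say that
\[
\overline\tau\,\partial_1^2\tau-2\,\partial_1\tau\,\partial_1\overline\tau+\tau\,\partial_1^2\overline\tau=\overline\tau\,\partial_2\tau-\tau\,\partial_2\overline\tau .
\]
After division by $\tau\overline\tau$ this becomes
\[
\partial_1^2\log(\tau\overline\tau)+\big(\partial_1\log(\tau/\overline\tau)\big)^2=\partial_2\log(\tau/\overline\tau).
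\]
The lemma follows by comparing the coefficients of $x_K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
(a) Fix an admissible partition, and write $a_j=\alpha_{B_j}$ and $y_j=\Im p_j$. Introduce real variables $t_j$ by
\[
q_j:=\frac{p_j}{1-p_j}=e^{-t_j+ia_j/2}.
\]
Then $dp_j/dt_j=p_j(p_j-1)$, and
\begin{equation}\label{eq:t}
y_j=\frac{\sin(a_j/2)}{2(\cosh t_j+\cos(a_j/2))},\qquad
\frac{d\beta_j}{dt_j}=2y_j,\qquad \frac{dy_j}{dt_j}=y_j(2\Re p_j-1).
\end{equation}
We also have $p_j-\overline p_m=(q_j-\overline q_m)/((1+q_j)(1+\overline q_m))$ and $|1+q_j|^2/|q_j|=\sin(a_j/2)/y_j$. Therefore
\[
C\prod_{j=1}^k\frac{d\beta_j}{2\sin(a_j/2)}=\Psi(t)\prod_{j=1}^k dt_j,\qquad
\Psi(t)=\sum_c\prod_{j=1}^k\frac1{2\sin\big(\frac{a_j+a_{c(j)}}4+i\,\frac{t_j-t_{c(j)}}2\big)} .
\]
The function $\Psi$ is invariant under a common shift of the $t_j$. Under this shift $\sum\beta_j$ increases from $0$ to $\alpha_I$ with derivative $2h$. So every class in $\RR^k/\RR$ has exactly one representative in $\Delta_\PC(\psi)$, and for a function $\phi$ on $\Delta_\PC(\psi)$
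\begin{equation}\label{eq:change}
\int_{\Delta_\PC(\psi)}\frac{2h\,C\,\phi\;d\beta}{\prod_j2\sin(a_j/2)}=\int_{\RR^k/\RR}\Psi\,\phi\;dt .
\end{equation}
Here $dt$ is Lebesgue measure in the differences $t_j-t_k$, and $\phi$ is evaluated at the representative.

Let $o(t)=\max t_j-\min t_j$. For every cycle $c$ we have $\sum_j|t_j-t_{c(j)}|\ge2o(t)$, so $\Psi=O(e^{-o(t)})$. On $\Delta_\PC(\psi)$ the numbers $t_j$ cannot all be close to $+\infty$, nor all close to $-\infty$. Hence $\min|t_j|\le o(t)/2+O(1)$, and $1/h=O(e^{o(t)/2})$ for fixed $\psi$. Thus $\Psi/h$ is integrable, and so is $C$.

For a fixed class in $\RR^k/\RR$, formulas~\eqref{eq:t} give
\[
\partial_\psi h=\frac gh-\frac12,\qquad g=g_K .
\]
Both $h$ and $g/h$ are bounded. By~\eqref{eq:change} and dominated convergence, $F_I$ is bounded, tends to zero as $l\to\infty$, and can be differentiated under the integral over $\RR^k/\RR$. The symmetry comes from the substitution $p_j\mapsto1-\overline p_j$, which preserves $h$ and $C$.

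(b) For a fixed class in $\RR^k/\RR$ we get
\[
\Big(D_1-l\sin\frac\psi2\Big)e^{-l^2h}=-\frac{2l}h\Big(g\sin\frac\psi2-h^2\cos\frac\psi2\Big)e^{-l^2h}.
\]
The argument of $P_S$ is $\beta_S/2$, where $\beta_S=\sum_{j\in S}\beta_j$. By Lemma~\ref{lem:kp} divided by $|P_K|$, the product of the right-hand side with $2hC$ equals
\[
-2l\sum_{(S,T)}\sin\frac{\beta_S}2\,\sin\frac{\beta_T}2\;\big(2h_SC_Se^{-l^2h_S}\big)\big(2h_TC_Te^{-l^2h_T}\big).
\]
Integrate over $\Delta_\PC(\psi)$, multiply by $w_\PC$ and sum over $\PC$. An admissible partition with an ordered splitting of its blocks is the same as an ordered splitting of $I$ with admissible partitions of the two parts, and the weight $w_\PC$ is multiplicative. Each term converges absolutely by~\eqref{eq:change}. So Fubini's theorem gives~\eqref{eq:transport} for $F$.

(c) For $0<a<2\pi$ Euler's beta integral gives
\[
\frac1{2\sin((a+it)/2)}=\int_\RR\frac{e^{-(a+it)\omega}}{1+e^{-2\pi\omega}}\,d\omega .
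\]
The integral of each term of $\Psi$ is the value at $0$ of a convolution of $k$ such functions. Therefore
\[
\int_{\RR^k/\RR}\Psi\,dt=(k-1)!\,(2\pi)^{k-1}\int_\RR\frac{e^{-\alpha_I\omega}\,d\omega}{(1+e^{-2\pi\omega})^k}=(2\pi)^{k-2}\,\Gamma(\mu_I)\,\Gamma(k-\mu_I).
\]
Summation over $\PC$ gives the limit $(2\pi)^{n-2}M_I$.

If $\mu_I<1$, all partitions are admissible. Let $Z$ be the nilpotent solution of the equation $Z=\sum_{j\in I}x_je^{\mu_{\{j\}}Z}$. By Lagrange inversion, for a power series $\phi$ and nonempty $B\subset I$, the coefficient of $x_B$ in $\phi(Z)$ is
\[
\frac{d^{|B|-1}}{du^{|B|-1}}\big(\phi'(u)\,e^{\mu_Bu}\big)\Big|_{u=0}.
\]
In particular $1-e^{-Z}=\sum_{B\neq\varnothing}(\mu_B-1)^{|B|-1}x_B$. Hence $M_I/\Gamma(\mu_I)$ is the coefficient of $x_I$ in
\[
\sum_{k\ge0}\frac{\Gamma(k-\mu_I)}{k!}\,(1-e^{-Z})^k=\Gamma(-\mu_I)\,e^{-\mu_IZ}.
\]
By the same rule this coefficient is the $(n-1)$-st derivative of a constant. It vanishes for $n\ge2$.
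\end{proof}

\section{Spheres with many simple poles}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The Masur--Veech measure is Lebesgue measure in period coordinates. So it induces our measure $\PP$ with $\alpha_j=\pi$ and $\varphi_i=(d_i+2)\pi$. In this case $y_j=y(t_j)$ with $y(t)=1/(2\cosh t)$, the factors of $\Psi$ are $1/(2\cosh\frac{t_j-t_{c(j)}}2)$, and all cycles contribute equally.

Let $S_0=0,S_1,\dots,S_n$ be the random walk with step density $1/(2\pi\cosh\frac t2)$, conditioned on $S_n=0$. The steps of the unconditioned walk have characteristic function $1/\cosh\pi\xi$ and variance $\pi^2$. Define a random probability density $L_n$ and its quantile $x_n$ by
\[
L_n(x)=\frac2{\sqrt n}\sum_{j=1}^ny\big(S_j-\pi\sqrt n\,x\big),\qquad \int_{x_n}^\infty L_n(x)\,dx=\frac{\varphi_1}{\pi n}.
\]
By~\eqref{eq:t}, the representative of $(S_j)$ in $\Delta_\PC(\varphi_1)$ is $t_j=S_j-\pi\sqrt n\,x_n$. Theorem~\ref{thm1} and~\eqref{eq:change} now give
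\begin{equation}\label{eq:walk}
\PP(\bm l\le r)=\frac{\EE\big[h^{-1}\big(1-(1-r^2h)_+^{n-1}\big)\big]}{\EE[h^{-1}]},\qquad h=\frac{\sqrt n}2\,L_n(x_n).
\end{equation}
Put $\varkappa=\sqrt{\theta(1-\theta)}$.

\textit{The denominator.} We use the volumes and Siegel--Veech constants found by Athreya, Eskin and Zorich~\cite[Theorem~1.1 and \S4]{AEZ}. Rescaled to unit area, their result is that the two zeros are joined by a saddle connection of length at most $r$ with probability $\pi cr^2+o(r^2)$ as $r\to0$, where
\[
c=(d_1+d_2+2)\,\frac{V(d_1+d_2)}{V(d_1)V(d_2)},\qquad V(d)=\pi^d\int_0^\pi\sin^{d+1}x\,dx .
\]
Letting $r\to0$ in~\eqref{eq:walk}, we get $\EE[h^{-1}]=(n-1)/(\pi c)$. Since $V(d)\sim\pi^d\sqrt{2\pi/d}$,
\begin{equation}\label{eq:denominator}
\EE\big[\sqrt n/h\big]\longrightarrow\sqrt{2/\pi}\,\big/\varkappa .
\end{equation}

\textit{Convergence of $L_n$.} We claim that $L_n$ converges in law, for the topology of locally uniform convergence, to the occupation density $L$ of the standard Brownian bridge. Below $K$ denotes absolute constants.

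Consider first the unconditioned walk, and let $\phi(t)=y(t-\pi\sqrt n\,x)-y(t-\pi\sqrt n\,x')$. Its Fourier transform satisfies
\[
|\widehat\phi(\xi)|\le K\big(\sqrt n\,|x-x'|\,|\xi|\big)^{1/3}e^{-|\xi|}.
\]
Order the four summation indices and apply Fourier inversion. For $m\le n$, with $\xi_5=0$, this gives
\[
\EE\Big(\sum_{j=1}^m\phi(S_j)\Big)^4\le K\int_{\RR^4}\prod_{a=1}^4\Big(|\widehat\phi(\xi_a-\xi_{a+1})|\sum_{j=0}^n(\cosh\pi\xi_a)^{-j}\Big)\,d\xi .
\]
We have $\sum_a|\xi_a-\xi_{a+1}|\ge\frac14\sum_a|\xi_a|$. The product $\prod_a|\xi_a-\xi_{a+1}|^{1/3}$ is at most a sum of eight monomials $\prod_a|\xi_a|^{e_a}$ with $0\le e_a\le2/3$ and $\sum e_a=4/3$. For each such exponent,
\[
\int_\RR|\xi|^{e_a}\,e^{-|\xi|/4}\sum_{j=0}^n(\cosh\pi\xi)^{-j}\,d\xi\le K\sum_{j=0}^n(1+j)^{-(1+e_a)/2}\le Kn^{(1-e_a)/2}.
\]
So the fourth moment is at most $Kn^2|x-x'|^{4/3}$. The same estimate holds if the sum starts from $j=0$, and for $\phi=y$ the argument gives the bound $Kn^2$.

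By the local limit theorem, the first half of the bridge and its reversed second half have uniformly bounded densities with respect to the unconditioned walk. Hence
\[
\EE|L_n(x)-L_n(x')|^4\le K|x-x'|^{4/3},\qquad \EE L_n(0)^4\le K,
\]
and the sequence $L_n$ is tight by Kolmogorov's criterion.

For a continuous function $\phi$ with compact support, $\int\phi L_n$ differs by $o(1)$ from the average $\frac1n\sum_j\phi(S_j/(\pi\sqrt n))$. The rescaled bridge $S_{\lfloor nt\rfloor}/(\pi\sqrt n)$ converges to the standard Brownian bridge~\cite{Li}, so this average converges in law to $\int\phi L$. This identifies the limit and proves the claim.

\textit{The limit of $h$.} Locally uniform convergence of probability densities to a probability density implies convergence in $L^1$. The support of $L$ is an interval, so there is a unique $x_\theta$ with $\int_{x_\theta}^\infty L=\theta$. Therefore $h/\sqrt n$ converges in law to $\frac12L(x_\theta)$.

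By Vervaat's theorem~\cite{Ver}, $L$ is a translate of the occupation density of a standard Brownian excursion. Jeulin's theorem~\cite{Je} says that one half of the latter density, evaluated at its $u$-quantile, is again a standard Brownian excursion as a function of $u\in[0,1]$. Consequently $\frac12L(x_\theta)$ has the law of $\varkappa W$, where $W>0$ has density $\sqrt{2/\pi}\,x^2e^{-x^2/2}$.

Now replace $r$ by $n^{-3/4}r$ in~\eqref{eq:walk}. The functions $u^{-1}\big(1-(1-r^2u/n)_+^{n-1}\big)$ are bounded by $r^2$, and they converge to $u^{-1}(1-e^{-r^2u})$ locally uniformly on $(0,\infty)$. Together with~\eqref{eq:denominator} this gives
\[
\PP\big(n^{3/4}\bm l\le r\big)\longrightarrow\sqrt{\frac\pi2}\;\EE\,\frac{1-e^{-\varkappa r^2W}}{W}=\int_0^\infty\big(1-e^{-\varkappa r^2x}\big)\,x\,e^{-x^2/2}\,dx .\qedhere
\]
\end{proof}

\section{Computation examples}

For equifacial tetrahedra $\varphi=\alpha=(\pi,\pi)$ and $\Vol^*=\Vol$. The denominator in~\eqref{eq:poles} equals one, so the total volume is $\pi/2$ and
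\[
\PP(\bm l>r)=\frac1\pi\int_0^\pi(1-r^2\sin\beta)_+\,d\beta .
\]
Formula~\eqref{eq:density} gives $f(a)=\big(1-\sqrt{(1-a^2)_+}\,\big)/a^2$, in agreement with~\cite{Ru}. The median of $\bm l$ is $\sqrt\pi/2$, and the mean is $\frac2{3\pi}\int_0^\pi(\sin\beta)^{-1/2}d\beta\approx1.113$.

Next let $\varphi=(2\pi,2\pi)$, so that $\bm l$ is the distance between two random points on a random convex polyhedron with defects $\alpha$. Here $\mu_I=2$, and Corollary~\ref{cor} gives
\[
\lim_{r\to0}\frac{\Vol^*\{\bm l\le r\}}{\pi r^2}=\frac{\pi^{n-3}}{(n-2)!}\sum_{\PC\ \mathrm{admissible}}(|\PC|-3)!\prod_{B\in\PC}(\mu_B-1)^{|B|-1}.
\]
The right-hand side is McMullen's expression~\cite{Mc} for the volume of the moduli space of these polyhedra, in our normalization. This agrees with the fact that a small disk about a regular point has area $\pi r^2$.

\begin{thebibliography}{99}

\bibitem{AEZ} J.~S.~Athreya, A.~Eskin, A.~Zorich, Right-angled billiards and volumes of moduli spaces of quadratic differentials on $\CC P^1$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016); arXiv:1212.1660.

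\bibitem{BDG} J.~Bouttier, P.~Di~Francesco, E.~Guitter, Geodesic distance in planar graphs, \emph{Nuclear Phys. B} 663 (2003).

\bibitem{BZ} Yu.~D.~Burago, V.~A.~Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem{Fu} K.~Fu, Siegel--Veech measures of convex flat cone spheres, arXiv:2504.14731.

\bibitem{Je} T.~Jeulin, Application de la th\'eorie du grossissement \`a l'\'etude des temps locaux browniens, in \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Math. 1118, Springer, 1985.

\bibitem{JM} M.~Jimbo, T.~Miwa, Solitons and infinite dimensional Lie algebras, \emph{Publ. RIMS} 19 (1983).

\bibitem{Li} T.~M.~Liggett, An invariance principle for conditioned sums of independent random variables, \emph{J. Math. Mech.} 18 (1968).

\bibitem{MRR} H.~Masur, K.~Rafi, A.~Randecker, Lengths of saddle connections on random translation surfaces of large genus, arXiv:2412.08727.

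\bibitem{MS} H.~Masur, J.~Smillie, Hausdorff dimension of sets of nonergodic measured foliations, \emph{Ann. of Math.} 134 (1991).

\bibitem{Mc} C.~T.~McMullen, The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces, \emph{Amer. J. Math.} 139 (2017).

\bibitem{Ng} D.-M.~Nguyen, Energy functions on moduli spaces of flat surfaces with erasing forest, \emph{Math. Ann.} 353 (2012); numbering as in arXiv:1002.3281.

\bibitem{RZ} K.~Rafi, A.~Zorich, Geometry of random flat spheres in the minimal stratum, arXiv:2612.32701.

\bibitem{Ru} A.~Rukhovich, How close are cone singularities on a random flat surface?, arXiv:2212.12806.

\bibitem{Th} W.~P.~Thurston, Shapes of polyhedra and triangulations of the sphere, \emph{Geom. Topol. Monogr.} 1 (1998).

\bibitem{Tr} M.~Troyanov, Les surfaces euclidiennes \`a singularit\'es coniques, \emph{Enseign. Math.} 32 (1986).

\bibitem{Ve} W.~A.~Veech, Flat surfaces, \emph{Amer. J. Math.} 115 (1993).

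\bibitem{Ver} W.~Vervaat, A relation between Brownian bridge and Brownian excursion, \emph{Ann. Probab.} 7 (1979).

\end{thebibliography}

\end{document}
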